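\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded branch sets and lifts of spheres]{Mappings of finite distortion:\\ bounded branch sets and lifts of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C65, 57M12}
\keywords{Branch set, branched cover, finite distortion, global homeomorphism theorem.}

\begin{abstract}
  Kauranen, Luisto and Tengvall proved that a branched cover $\R^n \to \R^n$, $n \ge 3$,
  with distortion $o(\log\abs{x})$ has an empty or unbounded branch set.
  We give a short direct proof, in which injectivity on a given ball comes from lifting a single sphere.
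  It uses no moduli of path families and no removability theorem,
  and it also covers distortion $O(\log\abs{x})$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $\Omega \subset \R^n$ be open. We say that $f \in W^{1,1}_{\loc}(\Omega,\R^n)$ has \emph{finite distortion} when its Jacobian $J_f$ is locally integrable and is positive at almost every point where $Df \ne 0$. Its \emph{outer distortion} is
\begin{align*}
  K_O(x,f) = \frac{\abs{Df(x)}^n}{J_f(x)}
\end{align*}
where $J_f(x)>0$, and $K_O(x,f)=1$ elsewhere; here $\abs{Df}$ is the operator norm. Bounded distortion gives the \emph{quasiregular} mappings. A \emph{branched cover} is a continuous, open and discrete mapping, and its \emph{branch set} $B_f$ consists of the points at which it is not a local homeomorphism.

The planar mapping $z \mapsto z^2$ has a single branch point, whereas its quasiregular counterpart in space, the winding mapping, branches along a whole subspace of codimension two. Motivated by Heinonen's problem of describing the possible branch sets \cite{Heinonen}, Kauranen, Luisto and Tengvall showed that this difference reflects a general rule: if $n \ge 3$ and a branched cover $f \colon \R^n \to \R^n$ has finite distortion near infinity with $K_O(x,f) = o(\log\abs{x})$, then $B_f$ is empty or unbounded \cite[Theorem 1.1]{KLT}. They also gave counterexamples with distortion $O(\log^{1+\varepsilon}\abs{x})$. For the related question of Vuorinen on proper mappings of a ball, see \cite{KLT2} and \cite{Zhong}.

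The purpose of this note is to give a simpler proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:Main}
  Let $n \ge 3$ and let $f \colon \R^n \to \R^n$ be a branched cover. Assume that outside some ball $f$ has finite distortion and satisfies
  \begin{align}\label{eq:Growth}
    K_O(x,f) \le C\log\abs{x} \quad \text{a.e.}
  \end{align}
  for some constant $C$. If $B_f$ is bounded, then $f$ is injective. In particular, $B_f$ is empty or unbounded.
\end{theorem}

In \cite{KLT} the bound \eqref{eq:Growth} is required for every $C>0$, outside a ball depending on $C$, so Theorem \ref{thm:Main} contains that result. The mapping $f$ is also surjective (Remark \ref{rmk:Onto}), so Zorich's global homeomorphism theorem \cite{Zorich} is obtained along the way.

Besides degree theory, the proof in \cite{KLT} rests on three substantial results. The weighted Poletsky inequality of Koskela and Onninen \cite{KoskelaOnninen} shows that the images of the paths tending to infinity form a family of modulus zero. The removability theorem of Agard and Marden \cite{AgardMarden}, itself a strengthening of Zorich's theorem, then extends $f$ to infinity. Finally, a theorem of Church and Hemmingsen \cite{ChurchHemmingsen} excludes an isolated branch point there.

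We use none of these three results, and we never extend $f$ to infinity. Given a large ball, we take a sphere surrounding its image. For almost every choice of the radius, Morrey's inequality shows that branches of $f^{-1}$ on caps of this sphere are bounded, so they can be continued over the whole sphere. A suitable lift of the sphere encloses the given ball, and $f$ has degree one inside it. As one good radius is enough, the exceptional radii need no attention, and the only estimate required is the convergence of one integral.

The devices in this argument are classical. Continuing an inverse branch over growing caps is the method of Zorich \cite{Zorich}, Agard and Marden \cite{AgardMarden}, and Martio, Rickman and V\"ais\"al\"a \cite{MRV}. Closest to our argument is the proof of the injectivity radius theorem in \cite{MRV}, see also \cite[Section III.3]{Rickman}. Proposition \ref{prop:Continuation} is adapted from it, and so is the idea of filling in a lifted sphere. The use of the Sobolev embedding on spheres goes back to Gehring \cite{Gehring}, and \eqref{eq:Energy} below is the change of variables which underlies Poletsky's inequality. Zorich-type theorems for local homeomorphisms with unbounded distortion were proved by Holopainen and Pankka \cite{HolopainenPankka}; see also \cite{Cristea, Rajala, Sevostyanov}. Our contribution is the reduction of Theorem \ref{thm:Main} to one generic sphere around $f(B_f)$, which disposes of the branch set and the point at infinity together.

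\section{Preliminaries}
\label{sec:Preli}

This section lists everything that the proof takes from the literature. All of it is textbook material, valid for $n \ge 2$.

\subsection{Notation}

We write $B(a,r)$ and $\overline B(a,r)$ for open and closed balls in $\R^n$, and $S(t) = \partial B(0,t)$. Surface measure on a sphere is denoted by $\sigma$, the tangential gradient by $\nabla_S$, and $\omega_{n-1} = \sigma(S(1))$. A \emph{cap} of $S(t)$ is a set
\begin{align*}
  Q(a,\rho) = S(t) \cap B(a,\rho), \qquad a \in S(t), \quad 0 < \rho \le 2t.
\end{align*}
The largest caps are thus the punctured spheres $Q(a,2t) = S(t) \setminus \{-a\}$. A \emph{section} of $f$ over a set $E \subset \R^n$ is a continuous mapping $g \colon E \to \R^n$ with $f(g(y)) = y$ for all $y \in E$.

\subsection{Branched covers and degree}

Let $f \colon \R^n \to \R^n$ be a branched cover. Since $f$ is open, $\abs{f}$ has no local maximum. We need two further facts from topology.
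\begin{itemize}
\item[(T-1)] \emph{Jordan--Brouwer theorem} \cite[\S 36]{Munkres}. A subset of $\R^n$ homeomorphic to $S(1)$ is the boundary of a bounded domain.

\item[(T-2)] \emph{Degree formula} \cite{Vaisala}, \cite[Section I.4]{Rickman}. The local index $i(x,f)$ is a nonzero integer, equal to $\pm 1$ if $x \notin B_f$. If $D$ is a bounded domain, then $\sum_{x \in D \cap f^{-1}(y)} \abs{i(x,f)}$ is constant as $y$ ranges over a component of $\R^n \setminus f(\partial D)$.
\end{itemize}

\subsection{Quasiconformal mappings}

A homeomorphism $h \colon U \to V$ between domains of $\R^n$ is \emph{quasiconformal} if $h \in W^{1,n}_{\loc}$ and $\abs{Dh}^n \le K J_h$ a.e.\ for some constant $K$. In that case $h^{-1}$ is quasiconformal too. Both mappings are differentiable a.e.\ with positive Jacobian, preserve null sets and obey the change of variables formula; see \cite[Sections 32--34]{VaisalaBook}.

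Comparing singular values gives $\abs{(Dh)^{-1}} \le \abs{Dh}^{n-1}/J_h$, that is, $\abs{(Dh)^{-1}}^n J_h \le K_O(\cdot,h)^{n-1}$. So for $u \in C^1(U)$ the chain rule yields $u \circ h^{-1} \in W^{1,n}_{\loc}(V)$ and
\begin{align}\label{eq:Energy}
  \int_{h(A)} \abs{\nabla (u \circ h^{-1})}^n \, dy
  \le \int_A \abs{\nabla u}^n K_O(x,h)^{n-1} \, dx
\end{align}
for every Borel set $A \subset U$.

\subsection{Sobolev functions on spheres}

\begin{lemma}\label{lemma:Sobolev}
  \textup{(a)} Let $V \subset \R^n$ be open and let $v \in W^{1,n}_{\loc}(V)$ be continuous. For almost every $t$, the restriction of $v$ belongs to $W^{1,n}_{\loc}(V \cap S(t))$ and satisfies $\abs{\nabla_S v} \le \abs{\nabla v}$ $\sigma$-a.e.

  \textup{(b)} Let $Q$ be a cap and let $v \in W^{1,n}_{\loc}(Q)$ be continuous. If $\int_Q \abs{\nabla_S v}^n \, d\sigma < \infty$, then $v$ is bounded.
\end{lemma}
\begin{proof}
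  Part (a) is Fubini's theorem for Sobolev functions, in polar coordinates. Part (b) is Morrey's inequality \cite[Section 4.5.3]{EvansGariepy}, since the exponent $n$ exceeds the dimension $n-1$. Indeed, a cap with $\rho < 2t$ is bi-Lipschitz equivalent to a ball in $\R^{n-1}$, and a punctured sphere is a union of $2n-1$ open hemispheres.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}
\label{sec:Main}

Throughout this section $f \colon \R^n \to \R^n$ is a branched cover and $n \ge 3$. We first show that one lifted sphere gives injectivity on a ball, without any assumption on the branch set inside that ball.

\begin{proposition}\label{prop:Degree}
  Let $t > \abs{f(0)}$, and let $x_0$ be a point of $f^{-1}(S(t))$ nearest to the origin. Suppose that $x_0 \notin B_f$ and that $x_0 \in g(S(t))$ for a section $g$ over $S(t)$. Then $f$ maps a domain containing $B(0,\abs{x_0})$ bijectively onto $B(0,t)$.
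\end{proposition}
\begin{proof}
  By (T-1) there is a bounded domain $D$ with $\partial D = g(S(t))$. We have $\abs{f} < t$ on $D$, because $\abs{f}$ has no local maximum. By the choice of $x_0$ we also have $\abs{f} < t$ on $G = B(0,\abs{x_0})$.

  Take an open neighbourhood $U$ of $x_0$ which $f$ maps homeomorphically onto a ball $V$. The set $U' = \{x \in U : \abs{f(x)} < t\}$ is homeomorphic to the convex set $V \cap B(0,t)$, and it meets both $D$ and $G$ since $x_0 \in \partial D \cap \partial G$. Thus $G \cup U'$ is connected, meets $D$ and misses $\partial D$. Hence $G \cup U' \subset D$.

  The only preimage of $f(x_0)$ in $\overline D$ is $x_0$, so the compact set $f(\overline D \setminus U)$ omits $f(x_0)$. It therefore omits some $y \in V \cap B(0,t)$. This point has exactly one preimage in $D$, which lies in $U'$ and so is not a branch point. By (T-2), every point of $B(0,t)$ has exactly one preimage in $D$.
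\end{proof}

The only obstruction to lifting a sphere which avoids $f(B_f)$ is escape to infinity.

\begin{proposition}\label{prop:Continuation}
  Suppose that $S(t) \cap f(B_f) = \emptyset$ and that every section over a cap of $S(t)$ is bounded. Then every $x_0 \in f^{-1}(S(t))$ lies in the image of a section over $S(t)$.
\end{proposition}
\begin{proof}
  As $f$ is injective near each point of $f^{-1}(S(t))$, two sections over a connected subset of $S(t)$ coincide once they agree at one point. Put $a = f(x_0)$. Sections with $a \mapsto x_0$ exist over small caps centred at $a$, and by uniqueness there is a largest cap $Q = Q(a,\rho)$ carrying such a section $g$.

  Let $y \in \overline Q$. The set $Q \cap B(y,\delta)$ is connected for all small $\delta>0$. Indeed, if $y \ne -a$, stereographic projection from $-a$ turns it into an intersection of two convex sets, and if $y = -a$, it is a punctured disc of dimension $n-1 \ge 2$. Since $g$ is bounded, there are $y_k \in Q$ such that $y_k \to y$ and $g(y_k)$ converges to some $z \in f^{-1}(y)$. The local inverse of $f$ taking $y$ to $z$ agrees with $g$ at $y_k$ for large $k$, and hence on all of $Q \cap B(y,\delta)$ when $\delta$ is small. So $g$ has a limit at every $y \in \overline Q$, and it extends to a section over $\overline Q$.

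  Now $f$ is injective on the compact set $g(\overline Q)$ and near each of its points. It is therefore injective on an open set $W \supset g(\overline Q)$: otherwise, pairs of distinct points with equal images would accumulate at a pair of points of $g(\overline Q)$, which could be neither distinct nor equal. Thus $(f|_W)^{-1}$ extends $g$ to the open set $f(W) \supset \overline Q$. The maximality of $Q$ forces $\rho = 2t$, that is, $\overline Q = S(t)$.
\end{proof}

The distortion bound rules out such an escape on almost every sphere.

\begin{proposition}\label{prop:Bounded}
  Let $r \ge e^e$. Suppose that in $\Omega = \R^n \setminus \overline B(0,r)$ the mapping $f$ has no branch points, has finite distortion and satisfies \eqref{eq:Growth}. Put $R = \max_{\abs{x} \le r} \abs{f(x)}$. Then for almost every $t > R$, every section over a cap of $S(t)$ is bounded.
\end{proposition}
\begin{proof}
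  The function $u(x) = \log\log\log\abs{x}$ tends to infinity with $\abs{x}$, while
  \begin{align}\label{eq:Integral}
    \int_\Omega \abs{\nabla u}^n K_O(x,f)^{n-1} \, dx
    \le C^{n-1} \omega_{n-1} \int_r^\infty \frac{ds}{s \log s \, (\log\log s)^n} < \infty.
  \end{align}
  Cover $\Omega$ by open balls $U_1, U_2, \ldots \Subset \Omega$ on each of which $f$ is injective, and partition $\Omega$ into Borel sets $A_j \subset U_j$. On $U_j$ the distortion is bounded and $J_f$ is integrable, so $\abs{Df}^n$ is integrable and $f|_{U_j}$ is quasiconformal. Put $v_j = u \circ (f|_{U_j})^{-1}$. By \eqref{eq:Energy} and \eqref{eq:Integral}, the sum $\sum_j \int_{f(A_j)} \abs{\nabla v_j}^n \, dy$ is finite. Hence for almost every $t > R$ we have
  \begin{align*}
    E(t) = \sum_j \int_{S(t) \cap f(A_j)} \abs{\nabla v_j}^n \, d\sigma < \infty,
  \end{align*}
  and the conclusion of Lemma \ref{lemma:Sobolev}(a) holds for all the $v_j$.

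  Fix such a $t$, and let $g$ be any section over a cap $Q$ of $S(t)$. Since $t > R$, we have $g(Q) \subset \Omega$. The relatively open sets $g^{-1}(U_j)$ therefore cover $Q$, and $u \circ g = v_j$ on $g^{-1}(U_j)$. So $u \circ g \in W^{1,n}_{\loc}(Q)$. The sets $g^{-1}(A_j) \subset S(t) \cap f(A_j)$ partition $Q$, whence
  \begin{align*}
    \int_Q \abs{\nabla_S (u \circ g)}^n \, d\sigma \le E(t) < \infty.
  \end{align*}
  By Lemma \ref{lemma:Sobolev}(b) the function $u \circ g$ is bounded, and therefore so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
  Let $B_f$ be bounded. Then Proposition \ref{prop:Bounded} applies to every sufficiently large $r$. As $\abs{f}$ has no maximum, $R < \sup\abs{f}$, so we can choose $t \in (R, \sup\abs{f})$ such that all sections over caps of $S(t)$ are bounded. This sphere avoids $f(B_f) \subset \overline B(0,R)$.

  The closed set $f^{-1}(S(t))$ is nonempty by the intermediate value theorem. Let $x_0$ be a point of it nearest to the origin; then $\abs{x_0} > r$. By Proposition \ref{prop:Continuation} the point $x_0$ lies in the image of a section over $S(t)$, and by Proposition \ref{prop:Degree} the mapping $f$ is injective on $B(0,r)$. Since $r$ can be arbitrarily large, $f$ is injective. Being open, it then has no branch points.
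\end{proof}

\begin{remark}\label{rmk:Onto}
  Letting $t$ tend to $T = \sup\abs{f}$ in this proof, we see from Proposition \ref{prop:Degree} that $f(\R^n) = \{y : \abs{y} < T\}$. The image of every translate $f + b$ must have the same form, which is possible only if $T = \infty$. Thus $f$ is a homeomorphism of $\R^n$ onto itself.
\end{remark}

\section{Final remarks}
\label{sec:Final}

The assumption $n \ge 3$ was used only once, for the connectedness of a punctured disc in Proposition \ref{prop:Continuation}. This is the step that fails for $z \mapsto z^2$: a branch of the square root on a punctured circle has two different limits at the puncture.

The growth condition served only to make the distortion locally bounded and to provide a $C^1$ function $u$, tending to infinity, for which the left side of \eqref{eq:Integral} is finite. This is a weighted parabolicity condition of the kind used in \cite{HolopainenPankka}. For example, \eqref{eq:Growth} may be replaced by $K_O(x,f) \le k(\abs{x})$, where $k \ge 1$ is continuous and
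\begin{align*}
  I(s) = \int_r^s \frac{d\tau}{\tau k(\tau)} \to \infty \quad \text{as } s \to \infty.
\end{align*}
Indeed, for $u(x) = \log(1 + I(\abs{x}))$ the left side of \eqref{eq:Integral} is at most
\begin{align*}
  \omega_{n-1} \int_r^\infty \frac{I'(s)}{(1+I(s))^n} \, ds = \frac{\omega_{n-1}}{n-1}.
\end{align*}

The case of exactly logarithmic growth is left open in Section 5 of the arXiv version of \cite{KLT}. Theorem \ref{thm:Main} covers it because of the choice of $u$ alone, and $\abs{\nabla u}$ could equally be used as a test function in the modulus argument of that paper.

\end{document}
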